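\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=21cm,heightrounded]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\edge}{\mathrm{e}}
\newcommand{\vv}{\mathrm{v}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Solutions of arbitrary mass with a prescribed number of nodal domains for $L^2$-supercritical NLS on compact metric graphs}
\author{Claude}
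\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mass-supercritical nonlinear Schr\"odinger equation on a compact connected metric graph with Kirchhoff conditions. For every value of the mass, we obtain infinitely many positive solutions and, for every $j\ge2$, infinitely many sign-changing solutions with exactly $j$ nodal domains. The only exceptions are the segment and the circle when $j\ge 2$, and the figure-eight graph when $j\ge3$ is odd. In these cases there is no such solution of large mass, and we determine the order of the threshold. The proof glues periodic solutions with widely separated periods along an ear decomposition of the graph.
\end{abstract}

\medskip

{\small \noindent \textbf{Key Words:} Prescribed mass; $L^2$-supercritical; compact metric graph; positive solutions; nodal domains; ear decomposition.}

\section{Introduction and main results}

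Let $\G$ be a compact connected metric graph. In \cite{CJS}, Chang, Jeanjean and Soave considered the critical points of the \emph{mass supercritical} energy
\begin{equation}\label{eqenergy}
E(u,\G)=\frac12\int_\G|u'|^2dx-\frac1p\int_\G|u|^pdx,\qquad p>6,
\end{equation}
among the functions $u\in H^1(\G)$ of given mass
\begin{equation}\label{eqmass}
\int_\G|u|^2dx=\mu>0 .
\end{equation}
These critical points satisfy, for some multiplier $\la\in\R$, the equation
\begin{equation}\label{eqnls}
-u''+\la u=|u|^{p-2}u ,
\end{equation}
and are the profiles of the standing waves $e^{\mathrm i\la t}u(x)$ of the nonlinear Schr\"odinger equation (NLS) on $\G$. The survey \cite{KNP} describes the physical background. For compact graphs and $p\le6$ we refer to \cite{Dov,DG}.

The two constant functions of mass $\mu$ are always critical points. A non-constant positive one was found in \cite{CJS} for $\mu$ below an explicit threshold. Multiplicity was first established by Jeanjean and Song \cite[Theorems 1.1 and 1.3]{JS}: given $j$, there are $j$ pairs of non-constant solutions, one pair of constant sign and the others sign-changing, provided that $\mu$ is smaller than some $\mu_j>0$. Galant and Weth \cite[Theorem 1.1]{GW} then obtained, for every $\mu>0$, infinitely many sign-changing solutions, whose multipliers tend to $-\infty$ in the convention of \eqref{eqnls}. Their theorem also covers nonlinearities and vertex conditions which we do not consider. For the Dirichlet problem, infinitely many sign-changing solutions of any mass were found by Soave \cite{So} in a ball and by Wang and Chang \cite{WC} in general bounded domains. Sign-changing solutions with a large positive multiplier are studied, for small masses, by Song and Zou \cite{SZ}.

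By Sturm comparison, the number of nodal domains tends to infinity along any sequence of nontrivial solutions with $\la\to-\infty$. The results above therefore leave two questions open. Is there a non-constant \emph{positive} solution for every mass? More generally, can one prescribe both the mass and the number of nodal domains? We answer these questions for all compact connected graphs.

\subsection*{Basic notations and main results}

The graph $\G=(\mathcal E,\mathcal V)$ is connected and has finitely many edges, all of finite length. Loops and multiple edges are allowed, and a loop counts twice in the degree of its vertex. A vertex is \emph{even} or \emph{odd} according to its degree, and a \emph{leaf} is a vertex of degree one. The elements of $H^1(\G)$ are the real continuous functions on $\G$ which are $H^1$ on each edge, and $H^1_\mu(\G)$ is the subset defined by \eqref{eqmass}. The critical points of $E(\cdot,\G)$ on $H^1_\mu(\G)$ are the functions $u\in H^1_\mu(\G)$ which solve, for some $\la\in\R$,
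\begin{equation}\label{eqmain}
\begin{cases}
-u''+\la u=|u|^{p-2}u&\text{on each }\edge\in\mathcal E,\\[1\jot]
\displaystyle\sum_{\edge\succ\vv}u_\edge'(\vv)=0&\text{at each }\vv\in\mathcal V.
\end{cases}
\end{equation}
The second line is the Kirchhoff condition, in which all the outgoing derivatives at $\vv$ are summed. A \emph{nodal domain} of $u$ is a connected component of $\{u\neq0\}$.

Vertices of degree two play no role in \eqref{eqmain}. We suppress them, except for the single vertex of the \emph{circle}, the graph made of one loop. The \emph{segment} is the graph made of one edge joining two leaves, and the \emph{figure-eight} consists of two loops, of any lengths, at one vertex. For $j\in\N=\{1,2,\dots\}$, we call the pair $(\G,j)$ \emph{exceptional} if
\begin{itemize}
\item $\G$ is a segment or a circle, and $j\ge2$; or
\item $\G$ is a figure-eight, and $j\ge3$ is odd.
\end{itemize}
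In particular $(\G,1)$ is never exceptional. Our main result is the following.

\begin{theorem}\label{thmmain}
Let $\G$ be a compact connected metric graph, $p>6$, and let $j\in\N$ be such that $(\G,j)$ is not exceptional. Then, for every $\mu>0$, problem \eqref{eqmain} has a sequence of solutions $(u_n,\la_n)\in H^1_\mu(\G)\times\R$ such that each $u_n$ has exactly $j$ nodal domains and
\[
\la_n\to+\infty,\qquad \frac{E(u_n,\G)}{\la_n}\to\frac{p-6}{2(p+2)}\,\mu .
\]
These solutions are positive on $\G$ if $j=1$, and sign-changing if $j\ge2$.
\end{theorem}

None of the exceptions can be removed.

\begin{theorem}\label{thmexc}
Let $p>6$ and let $(\G,j)$ be exceptional. If $\G$ is a circle and $j$ is odd, no solution of \eqref{eqmain} has exactly $j$ nodal domains. In the other cases, the masses of the solutions with exactly $j$ nodal domains form an interval $(0,\bar\mu_j)$ or $(0,\bar\mu_j]$, and
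\[
C^{-1}j^{\frac4{p-2}}\le\bar\mu_j\le C j^{\frac4{p-2}}
\]
with $C>0$ depending only on $\G$ and $p$.
\end{theorem}

\begin{remark}
By these two theorems, on every compact connected graph and for every mass there are infinitely many positive and infinitely many sign-changing solutions. In particular \cite[Theorem 1.3]{JS}, including its assertion on the positive solution, holds with $\mu_j=+\infty$. As far as we know, even one non-constant positive solution was not available for a general compact graph and a large mass.
\end{remark}

\begin{remark}
Theorem \ref{thmmain} is false on every graph if $2<p\le6$. Indeed, let $u\in H^1_\mu(\G)$ solve \eqref{eqmain} with $\la\ge1$, and let $X=\int_\G|u'|^2dx+\la\mu=\int_\G|u|^pdx$. The Gagliardo--Nirenberg inequality gives $X^{(6-p)/4}\le C\mu^{(p+2)/4}$. This bounds $\la$ if $p<6$, and is impossible for small $\mu$ if $p=6$.
\end{remark}

Our construction has several independent integer parameters, which yields a lower bound on the number of positive solutions. Let $\nu(\G)$ be the number of edges minus the number of even vertices if $\G$ has an odd vertex, and let $\nu(\G)=|\mathcal E|-|\mathcal V|+1$ otherwise. We shall see that $\nu(\G)\ge1$.

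\begin{theorem}\label{thmcount}
Let $\G$ be a compact connected metric graph, $p>6$ and $\mu>0$. There exists $c>0$ such that, for all large $\Lambda$, the functional $E(\cdot,\G)$ has at least
\[
c\,\Lambda^{\frac{p-6}{2(p-2)}\nu(\G)}
\]
positive critical points on $H^1_\mu(\G)$ with energy at most $\Lambda$.
\end{theorem}

Let us describe the method, which is not variational. A soliton of frequency $\la$ has mass of order $\la^{-(p-6)/(2(p-2))}$. For a fixed mass and a large $\la$, we thus look for a solution made of very many peaks, whose mutual distance is much larger than their width. We split $\G$ into paths and cycles $\Ga_1,\dots,\Ga_N$, called ears, and put on each ear an almost periodic train of peaks, with a period which increases rapidly from one ear to the next. The value at a vertex is decided by the first ear which reaches it. Near this vertex the later ears look like exact solitons, so their slopes have almost the same modulus. The decomposition is chosen so that these slopes can be made to cancel in pairs. The remaining errors are removed, and the mass is adjusted, by one application of the Poincar\'e--Miranda theorem. The zeros are placed on the last one or two ears.

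Several of these ingredients have antecedents. The pairing of shifted solitons at an even vertex is known from star graphs \cite{ACFN}. Period functions and the matching of solutions on long edges are used in \cite{BMP,KNP}. Positive solutions of large frequency with a fixed number of peaks were built at leaves in \cite{DGMP} and at odd vertices in \cite{CDPS}; when $p>6$ their mass tends to zero. See also \cite{DM} for positive solutions on compact star graphs. In symmetric domains, large masses were reached by reflection in \cite{PV}, and relations between mass, Morse index and nodal count on graphs are studied in \cite{CDGJT}. Ear decompositions are classical in graph theory \cite{Rob}; ours are adapted to the parity of the degrees.

Section \ref{secpre} collects estimates on solutions of large period. Section \ref{secear} is devoted to ear decompositions, and Section \ref{secglue} to the gluing construction. Theorems \ref{thmmain} and \ref{thmcount} are proved in Section \ref{secproof}, and Theorem \ref{thmexc} in Section \ref{secexc}.

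\vskip0.1in
\noindent{\bf Notations}
\begin{itemize}
\item $\alpha=\frac{p-6}{p-2}\in(0,1)$.
\item $S(z)=z^2-\frac2p|z|^p$ and $H(z,q)=S(z)-q^2$.
\item $z_*=(p/2)^{1/(p-2)}$ is the positive zero of $S$.
\item $m=2\int_0^{z_*}z^2S(z)^{-1/2}dz$ is the mass of the soliton on $\R$ with $\la=1$.
\item $c$ and $C$ are positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.
\end{itemize}

\section{Preliminary results}\label{secpre}

For $L>0$ let $L\G$ be the graph obtained by multiplying all lengths by $L$. Suppose that $w\in H^1(L\G)$ satisfies the Kirchhoff conditions and, on each edge,
\begin{equation}\label{eqode}
w''=w-|w|^{p-2}w .
\end{equation}
Then $u(x)=L^{2/(p-2)}w(Lx)$ solves \eqref{eqmain}, with
\begin{equation}\label{eqscale}
\la=L^2,\qquad \int_\G u^2dx=L^{-\alpha}\int_{L\G}w^2dt,\qquad E(u,\G)=L^{2-\alpha}E(w,L\G).
\end{equation}

The quantity $H(w,w')$ is constant along the solutions of \eqref{eqode}, which are therefore global. We call it the \emph{level} of $w$. For small $|h|$, let $W$ be the solution such that $W'(0)=0$ and $W(0)$ is the root of $S=h$ close to $z_*$. It is even and has level $h$. If $h>0$, it decreases until it reaches the small positive root of $S=h$. If $h<0$, it decreases until it reaches $0$. In both cases we call $T(h)/2$ the time that this takes. With $T=T(h)$, we have
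\begin{equation}\label{eqW}
W(t+T)=\sgn(h)W(t),\qquad W(0)=z_*+O(|h|),\qquad W(T/2)=O(|h|^{1/2}).
\end{equation}
Moreover $W'<0$ on $(0,T/2)$, and $W\ge\sqrt h$ on $\R$ if $h>0$. The following estimates are of a standard kind, and we prove them for completeness.

\begin{lemma}\label{lemperiod}
As $h\to0$, $h\ne0$, the following hold.
\begin{itemize}
\item[(i)] $T(h)=\log(1/|h|)+O(1)$. Moreover $T$ is of class $C^1$ and $-2\le hT'(h)\le-\frac14$.
\item[(ii)] $\int_0^{T}W^2dt\to m$.
\item[(iii)] $S(W(t))/|h|\to\infty$ and $W'(t)^2/|h|\to\infty$, uniformly for $\dist(t/T,\frac12\Z)\ge\frac1{16}$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $z\ge0$, the map $z\mapsto\sqrt{S(z)}=z(1-\frac2pz^{p-2})^{1/2}$ has a $C^2$ inverse $g$, with $g(0)=0$ and $g'(0)=1$. Fix $y_0>0$ so small that $y_0|g''|\le\frac14$, and hence $|g'-1|\le\frac14$, on $[0,y_0]$. Let $J(h)$ be the first positive time at which $W=g(y_0)$. By the implicit function theorem, $J$ is of class $C^1$ in a neighbourhood of $h=0$.

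Set $\eta=|h|^{1/2}$, and let $\chi=\cosh$ if $h>0$ and $\chi=\sinh$ if $h<0$. Define $s_\eta$ by $\eta\chi(s_\eta)=y_0$. The substitution $z=g(\eta\chi(s))$ in $\int(S(z)-h)^{-1/2}dz$ gives
\[
\tfrac12T(h)=J(h)+I(\eta),\qquad I(\eta)=\int_0^{s_\eta}g'(\eta\chi(s))\,ds .
\]
Since $\int_0^{s_\eta}\eta\chi(s)ds\le y_0$, we have $I(\eta)=s_\eta+O(1)=\log(1/\eta)+O(1)$. Also
\[
\eta I'(\eta)=-g'(y_0)\frac{\chi(s_\eta)}{\chi'(s_\eta)}+\int_0^{s_\eta}g''(\eta\chi(s))\,\eta\chi(s)\,ds .
\]
The first term tends to $-g'(y_0)\in[-\frac54,-\frac34]$ and the second has modulus at most $\frac14$. As $hT'(h)=\eta I'(\eta)+O(|h|)$, this proves (i).

By continuous dependence, $\int_0^{J(h)}W^2dt\to\int_{g(y_0)}^{z_*}z^2S(z)^{-1/2}dz$. On the other hand
\[
\int_{J(h)}^{T/2}W^2dt=\int_0^{s_\eta}(g^2g')(\eta\chi(s))\,ds\le 2y_0^2 .
\]
Since $y_0$ can be taken arbitrarily small, (ii) follows.

For (iii) we may assume by symmetry that $T/16\le t\le 7T/16$. Then $t>J(h)$, so $W(t)=g(\eta\chi(s))$ for some $s\in[0,s_\eta]$, and $T/16\le T/2-t=\int_0^sg'(\eta\chi)\le2s$. Hence $S(W(t))/|h|=\chi(s)^2\to\infty$. Finally $W'^2=S(W)-h$.
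\end{proof}

By Lemma \ref{lemperiod}(i), every large $T$ equals $T(h)$ for exactly one small $h>0$ and one small $h<0$. Both depend continuously on $T$ and satisfy $|h|\asymp e^{-T}$. We denote the corresponding solutions by $W_T^+$ and $W_T^-$. The next lemma says that perturbations of $W_T^+$ grow only linearly in time.

\begin{lemma}\label{lemshadow}
There exists $C>0$ such that the following holds for all large $T$. Let $W$ be a translate of $W^+_T$, let $w$ solve \eqref{eqode}, and set $X=(W,W')$ and $Y=(w,w')$. If $\delta:=|Y(0)-X(0)|\le e^{-2T}$, then
\[
|Y(t)-X(t)|\le(1+t)e^{CT}\delta\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $h\asymp e^{-T}$ and $\tilde h$ be the levels of $W$ and $w$. Then $|\tilde h-h|\le C\delta\le h/2$ and $w(0)\ge\sqrt h-\delta>0$. Thus $w$ is a translate of $W^+_{\tilde T}$ with $\tilde T=T(\tilde h)$, and $|\tilde T-T|\le Ce^T\delta$ by Lemma \ref{lemperiod}(i). Both $X$ and $Y$ stay in a fixed bounded set, on which the vector field is bounded and Lipschitz. Write $t=kT+s$ with $k$ an integer and $0\le s<T$. Then $X(t)=X(s)$ and $Y(t)=Y(s+k(T-\tilde T))$, so Gronwall's inequality on $[0,T]$ gives
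\[
|Y(t)-X(t)|\le Ck|T-\tilde T|+|Y(s)-X(s)|\le Cte^T\delta+e^{CT}\delta .\qedhere
\]
\end{proof}

We also recall the Poincar\'e--Miranda theorem \cite{Mir}.

\begin{proposition}\label{propmiranda}
Let $Q=\prod_{k=1}^d[a_k,b_k]$ and let $F:Q\to\R^d$ be continuous. Assume that, for each $k$, the component $F_k$ is positive on one of the faces $\{x_k=a_k\}$, $\{x_k=b_k\}$ and negative on the other. Then $F$ has a zero in $Q$.
\end{proposition}

\section{Ear decompositions}\label{secear}

Paths and cycles have no repeated edges or vertices. Loops and pairs of parallel edges are cycles. An \emph{ear} is a path, or a cycle with a base vertex, parametrized by arclength on an interval $[0,\ell]$. It has two \emph{ends}, corresponding to $0$ and $\ell$, which for a cycle both lie at the base vertex. Its other vertices are called \emph{interior}.

A \emph{decomposition} of $\G$ is an ordered partition of its edges into ears $\Ga_1,\dots,\Ga_N$ such that, with $\G_i=\Ga_1\cup\dots\cup\Ga_i$, the following holds for each $i\ge2$:
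\begin{itemize}
\item[(D)] the first end of $\Ga_i$ lies in $\G_{i-1}$, the interior vertices of $\Ga_i$ are even and lie outside $\G_{i-1}$, and the second end lies in $\G_{i-1}$ or at an odd vertex.
\end{itemize}
We also require the decomposition to be of one of the following types.
\begin{itemize}
\item[(T1)] $\Ga_1$ is a path between two distinct odd vertices, and its interior vertices are even.
\item[(T2)] $\Ga_1$ is a loop.
\item[(T3)] All vertices of $\G$ are even, $\Ga_1$ is a cycle, and the ends of $\Ga_2$ lie at two distinct vertices $A,B$ of $\Ga_1$.
\item[(T4)] All the ears are cycles.
\end{itemize}
Let $i\ge2$, with $i\ge3$ in type (T3), and suppose that $\Ga_i$ is a single edge. We call $\Ga_i$ a \emph{chord} if both its ends lie in $\G_{i-1}$, and a \emph{pendant ear} if its second end is a leaf. Chords and pendant ears are called \emph{free}. A free ear brings no new vertex except possibly a leaf, so it can be moved to the end of the list without affecting (D) or the type.

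\begin{lemma}\label{lemextend}
Any nonempty list of edge-disjoint ears satisfying (D) can be extended to one which satisfies (D) and covers $\G$.
\end{lemma}

\begin{proof}
Suppose that $\G_{i-1}\neq\G$, and let $Y$ be the set of vertices which are odd or belong to $\G_{i-1}$. Leave a vertex of $\G_{i-1}$ along an edge which is not in $\G_{i-1}$, and walk without repeating edges until the first arrival in $Y$. A vertex outside $Y$ is even and has no edge in $\G_{i-1}$, so the walk cannot get stuck there. Hence it does reach $Y$. Erasing the closed subwalks based at vertices outside $Y$, we obtain an ear $\Ga_i$ satisfying (D), and we iterate.
\end{proof}

We call \emph{pumpkin} a graph made of four parallel edges between two vertices.

\begin{proposition}\label{propear}
\begin{itemize}
\item[(i)] Every $\G$ has a decomposition with $\nu(\G)$ ears.
\item[(ii)] If $\G$ is not a segment or a circle, it has a decomposition with a free ear.
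\item[(iii)] If $\G$ is not a segment, a circle, a figure-eight or a pumpkin, it has a decomposition with a pendant ear or with two chords.
\end{itemize}
\end{proposition}

\begin{proof}
For the circle there is nothing to prove, so we assume that no vertex has degree two. Given a decomposition, let $o_i$ be the number of half-edges which are incident to a vertex of $\G_i$ but do not belong to $\G_i$. Then $o_N=0$. For $i\ge2$, let $D_i$ be the sum of $\deg\vv-2\ge2$ over the interior vertices of $\Ga_i$. We have $o_i-o_{i-1}=D_i-2$ if both ends of $\Ga_i$ lie in $\G_{i-1}$, and $o_i-o_{i-1}=D_i+\deg\vv'-2$ if the second end lies at a new odd vertex $\vv'$. Hence, for $i\ge2$ ($i\ge3$ in type (T3)):
\begin{itemize}
\item $o_i-o_{i-1}$ equals $-2$ for a chord and $-1$ for a pendant ear;
\item $o_i-o_{i-1}\ge0$ for any other ear, with equality only if both ends lie in $\G_{i-1}$ and there is exactly one interior vertex, of degree four.
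\end{itemize}

\noindent{\bf Case 1:} $\G$ has an odd vertex. Then it has at least two. Take for $\Ga_1$ a shortest path among those joining distinct odd vertices. Lemma \ref{lemextend} gives a decomposition of type (T1). Each even vertex is interior to exactly one ear, and an ear has one more edge than interior vertices, so $N=\nu(\G)$. If $\G$ is not a segment, then $o_1>0$ and there is a free ear.

Suppose that there is no pendant ear and only one chord, which we put last. Then $o_1=\dots=o_{N-1}=2$. Each vertex of $\Ga_1$ contributes an even number to $o_1$, so the two half-edges counted in $o_1$ lie at one vertex $\vv_1$. It follows that $\Ga_1$ consists of one or two edges joining $\vv_1$ to leaves. By induction, for $2\le i<N$ the ear $\Ga_i$ is a pair of parallel edges from $\vv_{i-1}$ to a new vertex $\vv_i$ of degree four, and $\Ga_N$ is a loop at $\vv_{N-1}$. Now list $\Ga_N,\Ga_{N-1},\dots,\Ga_2$, with $\Ga_i$ based at $\vv_i$ for $i<N$, and then the edges of $\Ga_1$ one by one. If $\vv_1$ is odd and $N\ge3$, list the two edges of $\Ga_2$ as separate ears. This is a decomposition of type (T2) with a pendant ear.

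\smallskip
\noindent{\bf Case 2:} all vertices are even, and two distinct cycles share at least two vertices. Let $\Ga_1$ be one of these cycles. The other contains a path $\Ga_2$, edge-disjoint from $\Ga_1$, which meets $\Ga_1$ exactly at its two distinct endpoints $A,B$. Lemma \ref{lemextend} gives a decomposition of type (T3). Every vertex except the base of $\Ga_1$ is interior to exactly one ear, so $N=\nu(\G)$. Here $o_1\ge4$ and $o_2\ge o_1-2\ge2$. As there are no leaves, there are at least $o_2/2$ chords.

It remains to consider the case $o_2=2$. Then $\G_2$ consists of three parallel edges between $A$ and $B$, both of degree four in $\G$, and $\Ga_3$ joins $A$ and $B$. If $\Ga_3$ is a single edge, $\G$ is a pumpkin. Otherwise we exchange $\Ga_2$ and $\Ga_3$, and get $o_2\ge4$.

\smallskip
\noindent{\bf Case 3:} all vertices are even, and any two distinct cycles share at most one vertex. Start from any cycle $\Ga_1$ and apply Lemma \ref{lemextend}. All the ears are cycles. Indeed, let $\Ga_i$ be the first one which is not. Together with a path in $\G_{i-1}$, it forms a new cycle which shares an edge with distinct endpoints with an earlier ear, and this is excluded. So the type is (T4), and $N=\nu(\G)$ as in Case 2.

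Since $\G$ is not a circle, $N\ge2$. An interior vertex of $\Ga_N$ would have degree two, so $\Ga_N$ is a loop, and hence a chord. Starting again from this loop, we find a second loop. If $\G$ is not a figure-eight, it has a third cycle. In a decomposition starting from that cycle, both loops are chords.
\end{proof}

\section{Gluing periodic solutions along the ears}\label{secglue}

In this section we fix $\mu>0$ and a decomposition $\Ga_1,\dots,\Ga_N$, and we denote by $\ell_i$ the length of $\Ga_i$. We also fix $r\in\{1,\dots,N\}$ such that $\Ga_i$ is free for all $i>r$, and integers $n_i\ge1$ for $i>r$, with $n_i$ even if $\Ga_i$ is a chord. Constants may depend on these data and on $p$.

We say that $(n_1,\dots,n_r)\in\N^r$ is \emph{$K$-separated} if $n_r\ge K$ and $n_i\ge Kn_{i+1}$ for $i<r$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to the limit $K\to\infty$. They are uniform with respect to the $K$-separated vector and to all the unknowns introduced below. The goal of this section is the following result.

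\begin{proposition}\label{propglue}
If $K$ is large enough, then for every $K$-separated $(n_1,\dots,n_r)$ problem \eqref{eqmain} has a solution $(u,\la)\in H^1_\mu(\G)\times(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $u>0$ on $\G_r$. For $i>r$, $u$ has exactly $n_i$ zeros on $\Ga_i$. They are simple, and none is a vertex.
\item[(ii)] For $i\le r$, $u$ takes the value $\la^{1/(p-2)}$ at $2n_i+O(1)$ points of $\Ga_i$.
\item[(iii)] $\la=(1+o(1))(n_1m/\mu)^{2/\alpha}$ and $E(u,\G)=\bigl(\frac{p-6}{2(p+2)}+o(1)\bigr)\mu\la$.
\end{itemize}
\end{proposition}

We introduce the scales
\[
L_*=(n_1m/\mu)^{1/\alpha},\qquad \tau_i=L_*/n_i,\qquad \rho_i=e^{-\sqrt K\tau_i}.
\]
Since $0<\alpha<1$, they satisfy
\begin{equation}\label{eqtau}
\tau_1=\frac m\mu L_*^{1-\alpha}\to\infty,\qquad\qquad \tau_k\ge cK\tau_i\quad\text{if }i\le r\text{ and }k>i .
\end{equation}
A quantity is called \emph{$i$-negligible} if it is $O(e^{-M\tau_i})$ for every fixed $M>0$. For instance, $\rho_i$ is $i$-negligible. By \eqref{eqtau}, this property survives multiplication by $L_*$ or by $e^{C\tau_i}$.

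Type (T4) is simpler and will be treated directly in the proof of Proposition \ref{propglue}. Until then we assume that the type is (T1), (T2) or (T3).

\subsection*{Ends and signs}

For a vertex $\vv$, let $i(\vv)$ be the index of the first ear containing $\vv$. An end of $\Ga_k$ lying at $\vv$ is called \emph{attached} if $k>i(\vv)$. All other ends are called \emph{primary}. Let $\A_\vv$ be the set of attached ends at $\vv$. If $\A_\vv\neq\emptyset$, then $i(\vv)\le r$. By (D), the half-edges at $\vv$ are those of $\Ga_{i(\vv)}$ and one for each element of $\A_\vv$. Leaving aside the vertex of $\Ga_1$ in type (T2), the ear $\Ga_{i(\vv)}$ uses two half-edges at $\vv$ if $\vv$ is even and one if $\vv$ is odd, so $|\A_\vv|$ is even. We can thus give each attached end $a$ a sign $\epsilon_a=\pm1$ so that
\begin{equation}\label{eqsigns}
\sum_{a\in\A_\vv}\epsilon_a=0,
\end{equation}
except at the vertex of $\Ga_1$ in type (T2), where the sum is $0$ or $1$.

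In type (T3) we need two more conventions. First, orient $\Ga_1$ and let $d$ be the length of its arc from $A$ to $B$. Choose $\sigma_0\in[1,2]$ such that
\begin{equation}\label{eqsigma}
\dist(\sigma_0,\tfrac12\Z)\ge\tfrac18,\qquad \dist(\sigma_0+n_1d/\ell_1,\tfrac12\Z)\ge\tfrac18 .
\end{equation}
This is possible because each condition defines a closed half of the circle $\R/\frac12\Z$. We require the ends of $\Ga_2$ at $A$ and at $B$ to have, respectively, the signs
\begin{equation}\label{eqsignsAB}
\sgn\sin(2\pi\sigma_0)\qquad\text{and}\qquad\sgn\sin\bigl(2\pi(\sigma_0+n_1d/\ell_1)\bigr).
\end{equation}
Since $A\ne B$, this is compatible with \eqref{eqsigns}. Second, given $\sigma\in[\sigma_0,\sigma_0+\frac12]$, we parametrize $\Ga_1$ starting from the point $P$ which precedes $A$ by the distance $\sigma\ell_1/n_1$. For large $K$ this point is inside the edge preceding $A$. The two ends of $\Ga_1$, which are primary, now lie at $P$, and all the vertices of $\Ga_1$ are regarded as interior.

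\subsection*{The unknowns}

Let $Q$ be the box described by the following unknowns.
\begin{itemize}
\item[(U1)] A dilation factor $L\in[L_*/2,2L_*]$.
\item[(U2)] For each attached end $a$, a phase $\theta_a$ with $-\epsilon_a\theta_a\in[0,\frac12]$.
\item[(U3)] For each primary end $a$, a phase $\theta_a\in[-\frac1{16},\frac1{16}]$. In type (T2), the two ends of $\Ga_1$ share one unknown phase. In type (T3), the phase of the first end of $\Ga_1$ is not an unknown and equals $0$.
\item[(U4)] For each interior vertex $\vv$ of an ear $\Ga_i$, a jump $\kappa_\vv\in[-\rho_i,\rho_i]$.
\item[(U5)] In type (T3), the number $\sigma\in[\sigma_0,\sigma_0+\frac12]$.
\end{itemize}
Fix a point of $Q$. If $a$ and $b$ are the first and second ends of $\Ga_i$, we set
\[
T_i=\frac{L\ell_i}{n_i-\theta_a-\theta_b},\qquad
W_i=\begin{cases}W^+_{T_i}&\text{if }i\le r,\\ W^-_{T_i}&\text{if }i>r,\end{cases}
\qquad \bar w_i(t)=W_i(\theta_aT_i+t).
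\]
Note that $T_i\asymp\tau_i$. Indeed $|\theta_a+\theta_b|\le1$, and $n_i=1$ occurs only for pendant ears, where $|\theta_a+\theta_b|\le\frac9{16}$. The level $h_i$ of $W_i$ therefore satisfies
\begin{equation}\label{eqhi}
e^{-C\tau_i}\le|h_i|\le e^{-c\tau_i}.
\end{equation}

Let $w_i$ be the continuous function on $[0,L\ell_i]$ which has the same Cauchy data as $\bar w_i$ at $t=0$, solves \eqref{eqode} away from the positions $t_\vv$ of the interior vertices of $L\Ga_i$, and satisfies
\[
w_i'(t_\vv+)-w_i'(t_\vv-)=\kappa_\vv .
\]
Thus $\kappa_\vv$ is the sum of the two outgoing derivatives of $w_i$ at $\vv$. If $\Ga_i$ has no interior vertex, and in particular if $i>r$, then $w_i=\bar w_i$.

For an end $a$ of $\Ga_i$, let $z_a$ and $q_a$ be the value and the outgoing derivative of $w_i$ at $a$, and let $H_a=H(z_a,q_a)$. For a vertex $\vv$, let $z_\vv$ be the value of $w_{i(\vv)}$ at $\vv$. In type (T2) the function $w_1$ is symmetric about the midpoint of the loop, so $z_a$ and $q_a$ are the same at its two ends.

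\begin{lemma}\label{lemest}
For large $K$, the following hold uniformly on $Q$.
\begin{itemize}
\item[(a)] The functions $w_i-\bar w_i$, $w_i'-\bar w_i'$ and $H(w_i,w_i')-h_i$ are $i$-negligible on $[0,L\ell_i]$. For each end $a$ of $\Ga_i$ we have, up to an $i$-negligible error,
\[
(z_a,q_a)=\pm\bigl(W_i(\theta_aT_i),W_i'(\theta_aT_i)\bigr).
\]
The sign is $+$, except at the leaf of a pendant ear with $i>r$ and $n_i$ odd.
\item[(b)] If $i\le r$, then $S(w_i)\ge h_i/2$ and $ch_i\le w_i\le z_*-ch_i$.
\item[(c)] If $i\le r$ and $a$ is an end of $\Ga_k$ with $k>i$, then $|h_k|^{1/2}+|H_a|^{1/2}=o(\rho_i)$.
\item[(d)] $\sum_{i=1}^N\int_0^{L\ell_i}w_i^2dt=(1+o(1))n_1m$.
\end{itemize}
\end{lemma}

\begin{proof}
The number of interior vertices is fixed and each jump on $\Ga_i$ is $i$-negligible. By Lemma \ref{lemshadow}, crossing one edge multiplies the distance between $(w_i,w_i')$ and $(\bar w_i,\bar w_i')$ by at most $(1+L\ell_i)e^{CT_i}$. By induction along the ear, this distance remains $i$-negligible, and in particular below the threshold $e^{-2T_i}$ required in that lemma. This proves the first part of (a). The second part follows, since \eqref{eqW} and the evenness of $W_i$ give, at the second end $b$,
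\[
\bar w_i(L\ell_i-s)=(\sgn h_i)^{n_i}\,W_i(\theta_bT_i+s).
\]

By \eqref{eqhi}, an $i$-negligible quantity is $o(|h_i|)$. For $i\le r$ we thus get $w_i>0$, because $\bar w_i\ge\sqrt{h_i}$, and $S(w_i)\ge H(w_i,w_i')\ge h_i/2$. As $S$ is locally Lipschitz, vanishes at $0$ and $z_*$, and is negative beyond $z_*$, this gives (b). In (c), the left-hand side is at most $Ce^{-cK\tau_i}$, by (a), \eqref{eqtau} and \eqref{eqhi}.

Finally, $W_i^2$ is $T_i$-periodic and $L\ell_i=(n_i+O(1))T_i$. By (a) and Lemma \ref{lemperiod}(ii), the $i$-th integral in (d) equals $(n_i+O(1))(m+o(1))$. Since $n_1\to\infty$ and $n_i=o(n_1)$ for $i\ge2$, (d) follows.
\end{proof}

\subsection*{The equations}

By Lemma \ref{lemest}(b) and (c), we have $S(z_\vv)-H_a\ge h_{i(\vv)}/4$ for all $a\in\A_\vv$. We may therefore define
\[
R_\vv=\sum_{a\in\A_\vv}\epsilon_a\sqrt{S(z_\vv)-H_a},
\]
with $R_\vv=0$ if $\A_\vv$ is empty. At a solution, $R_\vv$ will be the sum of the outgoing derivatives at the attached ends. We use the inequality
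\begin{equation}\label{eqsqrt}
\Bigl|\sqrt{S(z_\vv)-H_a}-\sqrt{S(z_\vv)}\Bigr|\le|H_a|^{1/2}.
\end{equation}
Together with \eqref{eqsigns} and Lemma \ref{lemest}(c), it gives
\begin{equation}\label{eqR}
R_\vv=o(\rho_{i(\vv)}),
\end{equation}
except at the vertex of $\Ga_1$ in type (T2), where $|R_\vv|\le\sqrt{S(z_\vv)}+o(\rho_1)$.

We associate one function with each unknown.
\begin{itemize}
\item[(F1)] With $L$, the function $L^{-\alpha}\sum_i\int_0^{L\ell_i}w_i^2dt-\mu$.
\item[(F2)] With the phase of $a\in\A_\vv$, the function $z_a-z_\vv$.
\item[(F3)] With the phase of a primary end $a$ at $\vv$, the function $q_a+R_\vv$. For the phase of $\Ga_1$ in type (T2) we take $2q_a+R_\vv$ instead. For the second end $a$ of $\Ga_1$ in type (T3) we take $q_a$.
\item[(F4)] With $\kappa_\vv$, the function $\kappa_\vv+R_\vv$.
\item[(F5)] With $\sigma$ in type (T3), the function $\sum_{\vv\in\Ga_1}R_\vv\,\bigl(w_1'(t_\vv+)+w_1'(t_\vv-)\bigr)$.
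\end{itemize}
By continuous dependence for \eqref{eqode}, these functions are continuous on $Q$.

\begin{lemma}\label{lemzero}
For large $K$, the functions (F1)--(F5) have a common zero in $Q$.
\end{lemma}

\begin{proof}
We check the sign conditions of Proposition \ref{propmiranda}.

(F1) By Lemma \ref{lemest}(d), this function equals
\begin{equation}\label{eqF1}
\mu\bigl((L_*/L)^\alpha-1\bigr)+o(1).
\end{equation}
It is positive for $L=L_*/2$ and negative for $L=2L_*$.

(F2) Let $i=i(\vv)$. By \eqref{eqW} and Lemma \ref{lemest}(a) and (c), we have $z_a=z_*+o(h_i)$ when $\theta_a=0$, and $z_a=o(h_i)$ when $|\theta_a|=\frac12$. By Lemma \ref{lemest}(b), $z_a-z_\vv$ is positive in the first case and negative in the second.

(F3) Let $a$ be an end of $\Ga_i$. By Lemmas \ref{lemperiod}(iii) and \ref{lemest}(a), $q_a$ has constant and opposite signs on the two faces $\theta_a=\pm\frac1{16}$, and $q_a^2/|h_i|\to\infty$ there. When \eqref{eqR} holds, $R_\vv=o(|q_a|)$ on these faces. At the vertex of $\Ga_1$ in type (T2), we have $S(z_\vv)=q_a^2+h_1$, so $|R_\vv|\le(1+o(1))|q_a|$. In all cases the function has the sign of $q_a$ on both faces.

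(F4) By \eqref{eqR}, the function has the sign of $\kappa_\vv$ when $\kappa_\vv=\pm\rho_{i(\vv)}$.

(F5) Here $r\ge2$, because $\Ga_2$ is not free. Using \eqref{eqsigns}, we write the function as
\begin{equation}\label{eqF5}
\sum_{\vv\in\Ga_1}\ \sum_{a\in\A_\vv}\frac{-\epsilon_aH_a}{\sqrt{S(z_\vv)-H_a}+\sqrt{S(z_\vv)}}\,\bigl(w_1'(t_\vv+)+w_1'(t_\vv-)\bigr).
\end{equation}
By \eqref{eqsqrt} and Lemma \ref{lemest}(c), the terms which come from the ears $\Ga_k$ with $k\ge3$ are $o(\rho_2)$. Two terms remain. They come from the ends of $\Ga_2$, for which $H_a=(1+o(1))h_2>0$. Let $b$ be the second end of $\Ga_1$. Then
\[
\frac{t_A}{T_1}=\sigma\Bigl(1-\frac{\theta_b}{n_1}\Bigr),\qquad
\frac{t_B}{T_1}=\Bigl(\sigma+\frac{n_1d}{\ell_1}\Bigr)\Bigl(1-\frac{\theta_b}{n_1}\Bigr).
\]
Since $\sigma+n_1d/\ell_1\le n_1$, these numbers differ from $\sigma$ and $\sigma+n_1d/\ell_1$ by at most $\frac1{16}$. By \eqref{eqsigma}, on the faces $\sigma=\sigma_0$ and $\sigma=\sigma_0+\frac12$ they are at distance at least $\frac1{16}$ from $\frac12\Z$. Now $\bar w_1=W_1$, and $W_1'(t)$ has the sign of $-\sin(2\pi t/T_1)$. Lemmas \ref{lemperiod}(iii) and \ref{lemest}(a) and the choice \eqref{eqsignsAB} then show that, for the end $a$ of $\Ga_2$ at $\vv\in\{A,B\}$,
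\[
-\epsilon_aw_1'(t_\vv\pm)\ge\sqrt{h_1}\quad\text{if }\sigma=\sigma_0,\qquad
-\epsilon_aw_1'(t_\vv\pm)\le-\sqrt{h_1}\quad\text{if }\sigma=\sigma_0+\tfrac12 .
\]
The denominators in \eqref{eqF5} are bounded above, so both terms have modulus at least $ch_2\sqrt{h_1}\ge e^{-C\tau_2}$, which is much larger than $\rho_2$. Hence \eqref{eqF5} is positive for $\sigma=\sigma_0$ and negative for $\sigma=\sigma_0+\frac12$.
\end{proof}

\begin{lemma}\label{lemsol}
For large $K$, at a common zero of (F1)--(F5) the functions $w_i$ define a function $w\in H^1(L\G)$ which solves \eqref{eqode} on each edge and satisfies the Kirchhoff conditions.
\end{lemma}

\begin{proof}
The equations (F2) give continuity at the vertices. Let $a\in\A_\vv$ be an end of $\Ga_k$, and let $i=i(\vv)$. Since $z_a=z_\vv$, we have $q_a^2=S(z_\vv)-H_a\ge h_i/4$. By (U2), $\epsilon_aW_k'(\theta_aT_k)\ge0$, so Lemma \ref{lemest}(a) gives $\epsilon_aq_a\ge-o(h_i)$. These two facts force
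\[
q_a=\epsilon_a\sqrt{S(z_\vv)-H_a}.
\]
Therefore $R_\vv=\sum_{a\in\A_\vv}q_a$, and (F3) and (F4) give the Kirchhoff condition at every vertex.

In type (T3) it remains to show that the Cauchy data match at $P$. Let $a,b$ be the first and second ends of $\Ga_1$. We have $(z_a,q_a)=(W_1(0),0)$, and $q_b=0$ by (F3). By (F4), the jump of $H(w_1,w_1')$ at $t_\vv$ is
\[
-\kappa_\vv\bigl(w_1'(t_\vv+)+w_1'(t_\vv-)\bigr)=R_\vv\bigl(w_1'(t_\vv+)+w_1'(t_\vv-)\bigr).
\]
By (F5) these jumps add up to zero, so $S(z_b)=H_b=h_1$. As $z_b>0$, it equals $W_1(0)$ or $W_1(T_1/2)$. The second value is $O(\sqrt{h_1})$. On the other hand $z_b\ge W_1(T_1/16)-o(h_1)$, and $W_1(T_1/16)^2/h_1\ge S(W_1(T_1/16))/h_1\to\infty$ by Lemma \ref{lemperiod}(iii). Hence $z_b=W_1(0)=z_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propglue}]
In types (T1)--(T3), let $L$ and $w$ be given by Lemmas \ref{lemzero} and \ref{lemsol}. Then $\int_{L\G}w^2dt=\mu L^\alpha$ by (F1), and $L=(1+o(1))L_*$ by \eqref{eqF1}. Lemma \ref{lemest}(b) shows that $w>0$ on $L\G_r$. For $i>r$, $w_i$ runs through $W^-_{T_i}$ on the interval $[\theta_aT_i,(n_i-\theta_b)T_i]$. We have $|\theta_a|,|\theta_b|<\frac12$, since $w$ is positive at the attached ends. The zeros of $W^-_{T_i}$ are simple and form the set $(\frac12+\Z)T_i$, so exactly $n_i$ of them lie in this interval, all in its interior.

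In type (T4), take $L\in[L_*/2,2L_*]$, set $T_i=L\ell_i/n_i$, and define $W_i$ and $h_i$ as before. Each $W_i$ is $L\ell_i$-periodic, because $n_i$ is even for $i>r$. We put $W_1$ on the cycle $L\Ga_1$. Then, for $k=2,\dots,N$ in turn, we put on $L\Ga_k$ a translate of $W_k$ which takes at the base vertex $\vv$ the value $z_\vv$ already assigned. Such a translate exists, since $z_\vv>0$ and $S(z_\vv)\ge h_{i(\vv)}>h_k$. The resulting function $w$ is continuous, and each cycle contributes zero to each Kirchhoff sum. Its mass does not depend on the translations, is continuous in $L$, and equals $(1+o(1))n_1m$ by Lemma \ref{lemperiod}(ii). The intermediate value theorem gives $L=(1+o(1))L_*$ such that $\int_{L\G}w^2dt=\mu L^\alpha$. Again $w>0$ on $L\G_r$, and $w$ has $n_i$ simple zeros inside the loop $L\Ga_i$ for $i>r$.

In all cases, $u(x)=L^{2/(p-2)}w(Lx)$ belongs to $H^1_\mu(\G)$ and solves \eqref{eqmain} with $\la=L^2$. This proves (i) and the first half of (iii).

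On each edge of $L\Ga_i$ with $i\le r$, the function $w$ is a positive solution whose level differs from $h_i$ by an $i$-negligible amount. By Lemma \ref{lemperiod}(i), its period differs from $T_i$ by an $i$-negligible amount. It takes the value $1$ twice per period, hence $2L\ell_i/T_i+O(1)=2n_i+O(1)$ times on $L\Ga_i$. This is (ii).

Finally, the integral of $H(w,w')$ over $L\G$ is $o(1)$ by \eqref{eqtau} and \eqref{eqhi}. This fact, and the equation tested against $w$, give
\[
\int_{L\G}w'^2=\int_{L\G}w^2-\frac2p\int_{L\G}|w|^p+o(1),\qquad \int_{L\G}w'^2+\int_{L\G}w^2=\int_{L\G}|w|^p .
\]
Hence $E(w,L\G)=\frac{p-6}{2(p+2)}\mu L^\alpha+o(1)$, and \eqref{eqscale} completes the proof of (iii).
\end{proof}

\section{Infinitely many solutions with a prescribed number of nodal domains}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $u$ be given by Proposition \ref{propglue}. The connected set $\G_r$ lies in one nodal domain of $u$. For $i>r$, the ear $\Ga_i$ contains $n_i-1$ further nodal domains if it is a chord, and $n_i$ if it is pendant. We choose the data as follows, moving to the end of the list the free ears that we use.
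\begin{itemize}
\item If $j=1$, we take any decomposition and $r=N$.
\item If $j$ is even, then $\G$ is not a segment or a circle, and Proposition \ref{propear}(ii) provides a free ear. We take $r=N-1$, with $n_N=j$ for a chord and $n_N=j-1$ for a pendant ear.
\item If $j\ge3$ is odd and $\G$ is not a pumpkin, Proposition \ref{propear}(iii) applies. With a pendant ear, we take $r=N-1$ and $n_N=j-1$. With two chords, we take $r=N-2$, $n_{N-1}=2$ and $n_N=j-1$.
\end{itemize}
In each case $u$ has exactly $j$ nodal domains. It is positive if $j=1$, and it changes sign if $j\ge2$ because its zeros are simple. For $n\in\N$ set $n_i=\lfloor n^{1/i}\rfloor$, $1\le i\le r$. This vector is $K_n$-separated with $K_n\to\infty$, so Proposition \ref{propglue} gives the required sequence.

There remains the pumpkin with $j\ge3$ odd. Cutting its four edges at their midpoints gives two copies of a star with four edges. The star has a decomposition of type (T1) in which $\Ga_1$ consists of two edges and $\Ga_2,\Ga_3$ are pendant. We apply Proposition \ref{propglue} to the star, with mass $\mu/2$, $r=1$, $n_1=n$, $n_2=1$ and $n_3=(j-1)/2$. The derivative vanishes at the leaves, so even reflection gives a solution on the pumpkin with mass $\mu$, the same multiplier and twice the energy. It is positive on two closed edges and has $2$ and $j-1$ simple zeros on the other two. It therefore has $1+1+(j-2)=j$ nodal domains.
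\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcount}]
Take a decomposition with $N=\nu(\G)$ ears, set $r=N$, and fix a large $K$. For large $n$, there are at least $cn^N$ vectors which are $K$-separated and have $n_1\le n$. By Proposition \ref{propglue}, each of them gives a positive solution of mass $\mu$ with energy at most $Cn^{2/\alpha}$. A solution $u$ determines its multiplier, and hence, by Proposition \ref{propglue}(ii), each $n_i$ up to a bounded error. So only a bounded number of vectors can give the same solution. We conclude by taking $n=\lfloor(\Lambda/C)^{\alpha/2}\rfloor$.
\end{proof}

\section{The segment, the circle and the figure-eight}\label{secexc}

Here we work with \eqref{eqnls} for any $\la\in\R$. A nontrivial solution on $\R$ which has a zero is periodic and sign-changing, with equally spaced simple zeros. We call \emph{arch} its restriction to the interval between two consecutive zeros. Its amplitude $M$ satisfies $\la<\frac2pM^{p-2}$, and the length and the mass of an arch are
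\[
d=2\int_0^1\frac{ds}{\sqrt{\Phi(s)}}\quad\text{and}\quad 2M^2\int_0^1\frac{s^2\,ds}{\sqrt{\Phi(s)}},\qquad\text{where }\ \Phi(s)=\tfrac2pM^{p-2}(1-s^p)-\la(1-s^2).
\]
Since $\Phi(s)\ge\frac2pM^{p-2}(s^2-s^p)$, there is $C=C(p)$ such that
\begin{equation}\label{eqarch}
\text{the mass of an arch is at most }CM^{-\frac{p-6}2}.
\end{equation}
For fixed $\la$, the length $d$ is strictly decreasing in $M$. Its range is $(0,\infty)$ if $\la\ge0$ and $(0,\pi/\sqrt{-\la})$ if $\la<0$. Hence, for $d>0$ and $\la>-\pi^2/d^2$, there is a unique solution $U_{\la,d}$ with arches of length $d$ and a positive maximum at $0$, and it depends continuously on $\la$. As $\la\to+\infty$ we have $M\to\infty$, so the mass of an arch tends to $0$ by \eqref{eqarch}.

\begin{proof}[Proof of Theorem \ref{thmexc}]
On a circle, a nontrivial solution has an even number of zeros, all simple. This gives the first assertion. We treat the other exceptional pairs in three steps, and denote by $\ell$ the total length of $\G$.

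\vskip0.1in
\noindent{\bf Step 1:} The upper bound.

Let $u$ be a solution with $j$ nodal domains. Then $u$ has a zero on every closed edge. This is clear for the segment and the circle. On the figure-eight, suppose that one loop contains no zero. Then $u$ does not vanish at the vertex, and it has an even number $k$ of zeros on the other loop. So $j=1$ if $k=0$ and $j=k$ otherwise, whereas $j\ge3$ is odd.

An edge on which $u\not\equiv0$ meets at most $j+2$ arches, since each complete arch is a nodal domain. If $M$ is their amplitude, \eqref{eqarch} shows that the mass of $u$ on this edge is at most
\[
\min\bigl\{\ell M^2,\ C(j+2)M^{-\frac{p-6}2}\bigr\}\le Cj^{\frac4{p-2}} .
\]
For the last inequality, use the first bound if $M\le j^{2/(p-2)}$ and the second one otherwise.

\vskip0.1in
\noindent{\bf Step 2:} The lower bound.

By scaling, the mean value of $U_{0,d}^2$ over half an arch is $c\,d^{-4/(p-2)}$ with $c=c(p)$. On the segment $[0,\ell]$ we take $U_{0,d}$ with $d=\ell/(j-1)$, and on the circle with $d=\ell/j$. On the figure-eight with loops of lengths $\ell_1,\ell_2$, we take translates of $U_{0,\ell_1/2}$ and $U_{0,\ell_2/(j-1)}$ which have the same small positive value at the vertex. In each case we obtain a solution with $j$ nodal domains and mass at least $cj^{4/(p-2)}$.

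\vskip0.1in
\noindent{\bf Step 3:} All smaller masses are attained.

Let $(u,\la_0)$ be a solution with $j$ nodal domains. It is enough to find, for every $\la\ge\la_0$, a solution with $j$ nodal domains whose mass is continuous in $\la$, equals that of $u$ at $\la_0$, and tends to $0$ as $\la\to+\infty$. On the segment and the circle, $u=U_{\la_0,d}(\cdot-x_0)$ for some $d$ and $x_0$, and we take $U_{\la,d}(\cdot-x_0)$.

On the figure-eight, $u$ does not vanish at the vertex. Otherwise the loops would carry $k_1,k_2\ge0$ complete arches, with $k_1+k_2=j$. The two outgoing derivatives on the $i$-th loop would add up to zero exactly when $k_i$ is even. The Kirchhoff condition would then force $j$ to be even.

By the conservation law for \eqref{eqnls}, the two outgoing derivatives on a loop have the same modulus. The Kirchhoff condition leaves two possibilities.

In the first, they are opposite on each loop. Then the $i$-th loop carries a translate of $U_{\la_0,d_i}$, where $\ell_i/d_i$ is an even integer. We take translates of $U_{\la,d_1}$ and $U_{\la,d_2}$ with a common small positive value at the vertex. The number of nodal domains is still $j$, and the mass does not depend on the translations.

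In the second, both equal some $q\ne0$ on the first loop and $-q$ on the second. Then $u$ is symmetric about the midpoint $x_0$ of the first loop. Running through the two loops in succession gives an $\ell$-periodic solution on $\R$, which must be $\pm U_{\la_0,d}(\cdot-x_0)$ for some $d$. We take $\pm U_{\la,d}(\cdot-x_0)$, which is again a solution on the figure-eight and has the same zeros as $u$.

In all cases the mass tends to $0$ as $\la\to+\infty$, by \eqref{eqarch}. This completes the proof.
\end{proof}

\end{document}
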